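\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf 1}

\title{The Approximation Threshold for\\ Spectral Reconstruction of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectral reconstruction problem asks for a graph of order $n$ whose
eigenvalues are as close as possible to $n$ prescribed numbers. An additive
error of $n$ is trivial, and the methods in use come with no guarantee. We
determine the accuracy attainable in polynomial time. For every
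$\varepsilon>0$, it is NP-hard to find a graph matching each prescribed
adjacency eigenvalue to within $n^{1-\varepsilon}$, even if an exact solution
is promised to exist. Under the Exponential Time Hypothesis the optimal error
is $n/(\log n)^{\Theta(1)}$. For the Laplacian and signless Laplacian spectra
in the Euclidean norm, error $3n$ is attainable and error $n^{1-\varepsilon}$
is NP-hard. We also show that the limits introduced by Nikiforov~(2006) for
linear combinations of graph eigenvalues are NP-hard to approximate. The proof
shares two ideas with the method by which Cai, Chen, Yang and Zhang~(2026)
found the equality cases of the Grone--Merris--Bai theorem. We construct linear
eigenvalue inequalities whose near-equality cases encode the solutions of a
partition problem.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. Let $G$ be a graph of order
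$n$ with $e(G)$ edges, adjacency matrix $A(G)$ and degree matrix $D(G)$. Its
Laplacian and signless Laplacian matrices are $L(G)=D(G)-A(G)$ and
$L^+(G)=D(G)+A(G)$. For $T\in\{A,L,L^+\}$, let $\lambda^T(G)$ be the
nonincreasing list of eigenvalues of $T(G)$. We omit the superscript when
$T=A$. For a nonincreasing list $\mu\in\mathbb R^n$ and $1\le p\le\infty$, put
\[
\dist_p^T(\mu)=\min\bigl\{\|\lambda^T(G)-\mu\|_p:\ |V(G)|=n\bigr\}.
\]

The \emph{spectral reconstruction problem} asks for a graph that attains, or
nearly attains, this minimum; see Cvetkovi\'c's survey~\cite{Cvetkovic}. It has
been attacked for over twenty years by evolutionary algorithms and other
heuristics \cite{IM,CD,CDMD,RN}. When arbitrary nonnegative edge weights are
allowed, the Laplacian version has an explicit solution~\cite{FWD}. For simple
graphs even a single list can be difficult: the proof that
$(n-1,\ldots,1,0)$ is never a Laplacian spectrum for $n\ge2$ was completed only
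recently, by Johnston~\cite{Johnston}. Since $\|\lambda(G)\|_2\le n$, the
edgeless graph matches every adjacency spectrum to within $n$. The basic
question is how much better an efficient algorithm can do.

A related problem concerns the linear inequalities that graph spectra satisfy.
It starts from the following theorem.

\begin{theorem}[Nikiforov~\cite{Nikiforov}]\label{thm:nik}
Fix $s$ and real numbers $\alpha_i,\alpha_i'$, and let
\begin{equation}\label{eq:form}
\Phi(G)=\sum_{i=1}^s\bigl(\alpha_i\lambda_i(G)+\alpha_i'\lambda_{n+1-i}(G)\bigr).
\end{equation}
Then the limit
$c(\Phi)=\lim_{n\to\infty}\frac1n\max\{\Phi(G):|V(G)|=n\}$ exists.
\end{theorem}

The problem of finding $c(\Phi)$ has been studied one form at a time, for
example for the sum of the largest eigenvalues~\cite{Mohar} and for the
spread~\cite{BRTU}.

The closest earlier hardness result is due to Borobia and Canogar~\cite{BC}.
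They proved that it is NP-hard to recognize the real spectra of nonnegative
matrices, by using a repeated Perron root to force a partition of the
eigenvalues. We borrow this device. Their reduction needs arbitrary real
entries and numbers written in binary, and it gives no lower bound for simple
graphs. Etesami and Haemers~\cite{EH} studied a different question, the
complexity of graph properties that the spectrum determines. We know of no
inapproximability result for either of the two problems above.

Theorem~\ref{thm:main} determines the approximation threshold for the first
problem and shows that the second is intractable.
\begin{itemize}
\item \textbf{Adjacency spectra:} error $n^{1-\varepsilon}$ is NP-hard in every
$\ell_p$ norm, even for realizable lists. For $2<p\le\infty$, the best error
attainable in polynomial time is $n/(\log n)^{\Theta(1)}$ under the Exponential
Time Hypothesis.
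\item \textbf{Laplacian and signless Laplacian spectra:} in the Euclidean norm,
error $3n$ is attainable and error $n^{1-\varepsilon}$ is NP-hard.
\item \textbf{Linear combinations of eigenvalues:} $c(\Phi)$ is NP-hard to
approximate within an additive constant, even for coefficients written in
unary.
\end{itemize}
The lower bounds are the substance of the paper. The matching algorithms use
standard tools.

Our method is related to the work of Cai, Chen, Yang and Zhang~\cite{CCYZ} on
equality in the Grone--Merris--Bai theorem, which builds on a trace inequality
of Kothari and Tudose~\cite{KT}. We do not use their classification, but our proof
shares two ideas with theirs. The first is that the slack in a trace inequality is a sum
over edges, so that tightness constrains the vectors $Q(e_u-e_v)$ for a
spectral projection $Q$. The second is that a block with uniform outside
adjacency contributes its own eigenvalues, suitably shifted, and leaves the
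other eigenvalues unaffected by its interior. The second idea lets us move
blocks between components without changing the spectrum. The first, made
quantitative, recovers the components and the blocks from an approximate
spectrum. An approximate solution need not be regular, disconnected or
integral, so every step of the recovery must tolerate errors with only a
polynomial loss.

Section~\ref{sec:prelim} fixes notation and the parameters of the reduction.
Section~\ref{sec:blocks} constructs the blocks and computes their spectra.
Section~\ref{sec:trace} studies near-equality in two trace inequalities.
Section~\ref{sec:reduction} reduces \textsc{3-Partition} to the tightness of a
linear eigenvalue inequality. The main theorem is stated and proved in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\overline X$ for the complement of a graph $X$ and $d_v$ for the
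degree of a vertex $v$. The symbols $\one$, $I$ and $J$ denote the all-ones
vector, the identity matrix and the all-ones matrix. The operator and Frobenius
norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\circ$ is the entrywise product.
Unions of multisets count multiplicities, and $x^{(c)}$ means $c$ copies of
$x$.

For finite multisets $\Sigma,\Sigma'$ of real numbers, let
$\partial(\Sigma,\Sigma')$ be the least Euclidean distance between them over
all ways of adding zeros to both and pairing their entries. It satisfies the
triangle inequality. We use the following facts.
\begin{enumerate}
\item[(F1)] The sorted spectra of symmetric matrices $P,P'$ of the same order
differ by at most $\|P-P'\|_F$ in $\ell_2$ (Hoffman--Wielandt) and by at most
$\|P-P'\|$ in $\ell_\infty$ (Weyl); see~\cite{HJ}.
\item[(F2)] $\partial(\Sigma,\Sigma')\le
\sqrt2\,\partial(\Sigma\cup\{x\},\Sigma'\cup\{x\})$. Indeed, if the two added
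copies of $x$ are not paired together, pair their partners with each other.
\item[(F3)] If $x$ is a unit eigenvector of a graph of order at most $n$, with
adjacency eigenvalue $\lambda$, then $|\lambda x_v|\le\sqrt n$ for all $v$, by
Cauchy--Schwarz.
\item[(F4)] The largest adjacency eigenvalue is at least the average degree,
and every eigenvalue is at most the maximum degree in absolute value.
\end{enumerate}

\subsection{The partition problem}

An instance of \textsc{3-Partition} consists of positive integers
$a_1,\ldots,a_{3t},b$ with $\sum_i a_i=tb$ and $t\ge2$. It is \emph{solvable}
if the indices can be divided into $t$ triples, each with $\sum a_i=b$.
Deciding solvability is NP-complete even when the numbers are written in
unary~\cite{GJ}. The Exponential Time Hypothesis (ETH)~\cite{IP} implies that
\textsc{3-Sat} with $v$ variables cannot be solved in time $2^{o(v)}$.

Fix an instance and set
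\begin{equation}\label{eq:param}
\begin{gathered}
u_i=6ta_i+1,\qquad U=6tb+3,\qquad R=tU=\sum_{i=1}^{3t}u_i,\\
k=100R^5,\qquad \ell=k^3,\qquad d=(\ell+2)k+U,\qquad N=t(d+k).
\end{gathered}
\end{equation}
All these numbers are polynomially bounded in $t$ and $b$. Reducing modulo $6t$
shows that
\begin{equation}\label{eq:triples}
\sum_{i\in S}u_i=U\quad\Longleftrightarrow\quad
|S|=3\ \text{ and }\ \sum_{i\in S}a_i=b .
\end{equation}

\section{Spectrum of the Blocks}\label{sec:blocks}

Write $k=\gamma_iu_i+\beta_i$ with $0\le\beta_i<u_i$, and note that
$\gamma_i\ge u_i$. Let $F_i$ be the disjoint union of $\gamma_i+1-\beta_i$
copies of $K_{u_i}$ and $\beta_i$ copies of $K_{u_i+1}$ minus a perfect
matching. The matching exists because $u_i$ is odd. The graph $F_i$ has
$k+u_i$ vertices and is $(u_i-1)$-regular. The nonzero eigenvalues of
$A(F_i)+I$ are $u_i$, with multiplicity $\gamma_i+1$, and $\beta_iu_i$ further
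eigenvalues equal to $\pm1$.

Let $\Gamma_i$ be the multiset of these nonzero eigenvalues with one copy of
$u_i$ removed, and let $\Gamma=\bigcup_i\Gamma_i$. The squares of the entries
of $\Gamma_i$ sum to $(k+u_i)u_i-u_i^2=ku_i$. Hence
\begin{equation}\label{eq:Gamma}
\sum_{\theta\in\Gamma}\theta^2=kR,\qquad |\Gamma|\le kR,\qquad
|\{\theta\in\Gamma:\theta=\pm1\}|\le R^2 .
\end{equation}
Define the multiset of nonzero integers
\[
\Theta=\bigl\{d^{(t)},\ (-k)^{(t(\ell+2))}\bigr\}\cup\Gamma .
\]
Its largest entry is $d$, and
\begin{equation}\label{eq:sphere}
\sum_{\theta\in\Theta}\theta^2=td^2+t(\ell+2)k^2+kR=td^2+tkd=Nd\le N^2 .
\end{equation}
For $n\ge|\Theta|$, let $\xi\in\mathbb R^n$ be the nonincreasing list obtained
by adding zeros to $\Theta$.

For an integer $h\ge1$, the \emph{block} $Y_i$ is the graph with adjacency
matrix $J-(A(F_i)+I)\otimes J_h$. It is $hk$-regular of order $h(k+u_i)$. Its
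nonzero eigenvalues are $hk$ and the numbers $-h\theta$ with
$\theta\in\Gamma_i$. Let $H$ be the disjoint union of $Y_1,\ldots,Y_{3t}$ and
$t\ell$ copies of $K_{hk+1}$. Then $H$ is $hk$-regular of order
\[
n=hN+t\ell .
\]
Put $r_0=n/t-1-hk=hd+\ell-1$. Starting from the adjacency spectrum of $H$,
remove $t$ copies of $hk$, replace each remaining entry $x$ by $-1-x$, add $t$
copies of $r_0$, and sort. Call the resulting integer list $\mu=\mu(h)$. It can
be computed from the instance in time polynomial in $n$.

\begin{proposition}[The target list]\label{prop:target}
The list $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_i\mu_i=0$ and $\|\mu\|_2^2=nr_0$.
\item[(b)] $\|\mu-\frac nN\xi\|_\infty\le N$.
\item[(c)] If the instance is solvable, then $\mu$ is the adjacency spectrum of
an $r_0$-regular graph.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The eigenvalues of $H$ have sum $0$ and sum of squares $nhk$. Since
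$n=t(r_0+1+hk)$, we obtain $\sum_i\mu_i=tr_0-n+t(1+hk)=0$ and
\[
\|\mu\|_2^2=tr_0^2+n(1+hk)-t(1+hk)^2=nr_0 .
\]

(b) The entries of $\mu$ are $t$ copies of $hd+\ell-1$, then $t(\ell+2)$ copies
of $-hk-1$, the numbers $h\theta-1$ with $\theta\in\Gamma$, and further entries
equal to $0$ or $-1$. Thus $\|\mu-h\xi\|_\infty\le\ell$. Also
$\|(n/N-h)\xi\|_\infty\le t\ell$, and $(t+1)\ell\le N$.

(c) For the $j$th triple of a solution, let $H_j$ be the union of the three
corresponding blocks and $\ell$ copies of $K_{hk+1}$. By \eqref{eq:triples},
$H_j$ has order $h(3k+U)+\ell(hk+1)=n/t$. So the disjoint union $G$ of
$\overline{H_1},\ldots,\overline{H_t}$ is $r_0$-regular. The indicator vectors
of the sets $V(H_j)$ give $t$ eigenvalues $r_0$. On the zero-sum vectors
supported on $V(H_j)$, the matrix $A(G)$ acts as $-I-A(H_j)$. Since $H$ is the
union of the $H_j$, we have $\lambda(G)=\mu$.
\end{proof}

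\begin{remark}
Each component of the graph in (c) is a join of $\ell+3$ graphs. It is
therefore a Type~I equality case of the Grone--Merris--Bai theorem in the sense
of~\cite{CCYZ}, with the terminal block equal to the whole component. The
freedom inside that block is what the reduction exploits.
\end{remark}

\section{Near-Equality in Two Trace Inequalities}\label{sec:trace}

In this section $n$ is arbitrary, $M=n/N$, and $\delta$ satisfies
$M^{-1/2}\le\delta\le1$. A number is \emph{small} if its absolute value is at
most $N^C\delta^{1/C}$ for an absolute constant $C$. We write $\eta$ for a
small nonnegative number, which may change from one occurrence to the next. We
write $x\approx y$ if $|x-y|\le\eta$, and $x\lesssim y$ if $x\le y+\eta$.
Square roots of small numbers, their multiples by $N^{O(1)}$, and sums of
$N^{O(1)}$ of them are small.

Each lemma below has the following precise meaning. For every $C$ there is a
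$C'$, depending only on $C$, such that if the hypotheses hold with the constant
$C$ and $\delta\le N^{-C'}$, then the conclusions hold with the constant $C'$.
In particular, we may assume that every small number that occurs is less than
$1/10$ in absolute value.

All graphs in this section have at most $n$ vertices. All multisets $\Sigma$
have at most $N^2+1$ entries, each of absolute value at most $N$, and
$0\le r\le N$.

\begin{definition}
The \emph{volume} of a graph $X$ is $\vol X=|V(X)|/M$. We say that $X$ has
\emph{profile} $\Sigma$ if $\partial(\Spec(A(X)/M),\Sigma)$ is small. We say
that $X$ is \emph{almost $r$-regular} if $\sum_v|d_v-Mr|\le\eta M^2$.
\end{definition}

By (F1), both properties survive the deletion of $\eta M^2$ edges, and hence
also the deletion of $\eta M$ vertices.

The trace of $A(X)$ is zero, but the entries of a profile need not have sum
near zero, because the many eigenvalues left out may have a large total. Part
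(c) of the next lemma gives the estimate we need. Its proof uses the familiar
rank bound for entrywise polynomials of a matrix; see for instance
Alon~\cite{Alon}.

\begin{lemma}\label{lem:moments}
Let $X$ be almost $r$-regular with profile $\Sigma$.
\begin{enumerate}
\item[(a)] One can delete $\eta M^2$ edges so that all degrees are at most
$Mr$. Consequently $|\theta|\lesssim r$ for all $\theta\in\Sigma$.
\item[(b)] $\sum_{\theta\in\Sigma}\theta^2\approx r\vol X$.
\item[(c)] If $|\theta|\ge1/2$ for all $\theta\in\Sigma$, then
$\sum_{\theta\in\Sigma}\theta\lesssim\vol X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At each vertex with $d_v>Mr$, select $\lceil d_v-Mr\rceil$ incident edges,
and delete all selected edges. There are at most $\eta M^2+n$ of them, and
$n/M^2=N/M$ is small. Now apply (F4).

(b) Both sides are within a small error of $\tr(A(X)/M)^2=M^{-2}\sum_vd_v$.

(c) Write $A=A(X)$ and $s=|\Sigma|$. Let $W$ be the part of the spectral
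decomposition of $A$ formed by the eigenvalues paired with $\Sigma$. These
eigenvalues have absolute value at least $M/4$. The matrix $W$ has rank $s$,
and
\[
\|A-W\|_F\le\eta M,\qquad \frac1M\tr W\approx\sum_{\theta\in\Sigma}\theta .
\]
By (F3), each entry of $W$ has absolute value at most
$s\cdot\sqrt n\cdot4\sqrt n/M=4sN$.

Let $Z=W\circ W-W$, a matrix of rank at most $s^2+s$. Since $A\circ A=A$, we
have $Z=(W-A)\circ(W+A-J)$. Therefore
\[
|\tr Z|\le\sqrt{s^2+s}\,\|Z\|_F\le\sqrt{s^2+s}\,(4sN+1)\|W-A\|_F\le\eta M .
\]
Summing the inequality $x\le1+(x^2-x)$ over the diagonal of $W$ gives
$\tr W\le|V(X)|+\tr Z$, as required.
\end{proof}

Parts (b) and (c) combine into our first trace inequality, \eqref{eq:trace1}
below, which is tight for a union of equal cliques. When there are few negative
eigenvalues, it forces the profile to resemble that of such a union.

\begin{lemma}\label{lem:cliques}
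Let $X$ be almost $r$-regular with $\vol X\ge1$ and profile $\{r\}\cup\Sigma$.
Suppose that $\Sigma$ consists of nonzero integers, at most $\nu$ of them
negative, where $1\le\nu\le N^2$. Then either $r\approx0$, or $r\ge1/2$ and at
least
\[
\frac{\vol X}{r}-9\nu r
\]
entries of $\Sigma$ exceed $r-1/2$. In the second case, all entries exceeding
$r-1/2$ are equal to one integer $w$, and $w\lesssim r$.
\end{lemma}

\begin{proof}
Suppose that $r<1/2$. Then $\Sigma$ is empty by Lemma~\ref{lem:moments}(a). So
$r^2\approx r\vol X$ by Lemma~\ref{lem:moments}(b), and $r\approx0$.

Now let $r\ge1/2$. The last assertion follows from
Lemma~\ref{lem:moments}(a). The other two parts of that lemma give
$r^2+\sum_\Sigma\theta^2\approx r\vol X$ and
$r+\sum_\Sigma\theta\lesssim\vol X$. Hence
\begin{equation}\label{eq:trace1}
\sum_{\theta\in\Sigma}\theta(r-\theta)\lesssim0 .
\end{equation}
In \eqref{eq:trace1}, each negative entry contributes at least $-2r^2-\eta$,
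and each entry exceeding $r-1/2$ contributes at least $-\eta$. The remaining
entries satisfy $0<\theta\le r-1/2$, and thus
$\theta^2\le2r\,\theta(r-\theta)$. It follows that
\[
\sum_{0<\theta\le r-1/2}\theta^2\lesssim4\nu r^3 .
\]
If $s$ entries exceed $r-1/2$, we conclude that
\[
r\vol X\lesssim r^2+\nu r^2+4\nu r^3+sr^2 .
\]
Divide by $r^2$ and use $1+\nu+\eta\le5\nu r$.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $X$ be almost $r$-regular with $\vol X\ge1/2$ and profile
$\{r\}\cup\Sigma$. Put $\rho=\max\{\vol X-r,0\}$. Then $\rho\approx\vol X-r$,
and $\overline X$ is almost $\rho$-regular with profile
$\{\rho\}\cup(-\Sigma)$.
\end{lemma}

\begin{proof}
The average degree is less than the order, so $r\lesssim\vol X$. The assertion
about degrees follows, since $v$ has degree $|V(X)|-1-d_v$ in $\overline X$.

Let $B=A(X)/M$, $z=\one/\sqrt{|V(X)|}$ and $P=I-zz^T$. Then
\[
\|(B-rI)z\|_2^2=\frac{\sum_v(d_v-Mr)^2}{M^2|V(X)|}
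\le\frac{n\cdot\eta M^2}{M^2\cdot M/2}
\]
is small. Hence the matrix
\[
B-rzz^T-PBP=zz^T(B-rI)+P(B-rI)zz^T
\]
has small Frobenius norm. By (F1) and (F2), $\partial(\Spec(PBP),\Sigma)$ is
small.

Finally, $A(\overline X)/M=(\vol X)zz^T-I/M-B$, and
$\|I/M\|_F\le\sqrt{N/M}$ is small. So $A(\overline X)/M$ is within a small
Frobenius distance of $\rho zz^T-PBP$. Apply (F1) once more.
\end{proof}

The second trace inequality is \eqref{eq:trace2} below. As
in~\cite[Section~5]{CCYZ}, we read its slack edge by edge. Exact tightness
would give $Q(e_u-e_v)=0$ on every edge. To deal with approximate tightness we
use a random partition of the spectral embedding, a device familiar from the
higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan~\cite{LOT}.

\begin{lemma}\label{lem:split}
Let $X$ be almost $r$-regular with profile $\Sigma$. Suppose that $\Sigma$
consists of nonzero integers, and that its largest entry is $r\ge1$, with
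multiplicity $c$. Then there are graphs $X_1,\ldots,X_c$ and a partition
\[
\Sigma=\{r^{(c)}\}\cup\Sigma_1\cup\cdots\cup\Sigma_c
\]
such that each $X_j$ is almost $r$-regular with profile $\{r\}\cup\Sigma_j$ and
volume at least $1/2$, and $\sum_j\vol X_j\approx\vol X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}(a) we may assume that all degrees are at most $Mr$.
Choose orthonormal eigenvectors for the $c$ largest eigenvalues of $A(X)$. Let
$Q$ be the orthogonal projection onto their span, and let $y_v\in\mathbb R^c$
list their coordinates at $v$. Then $\|y_u-y_v\|_2=\|Q(e_u-e_v)\|_2$, and
$\|y_v\|_2^2\le4cN/M$ by (F3). Since $MrI-A(X)=(MrI-D(X))+L(X)$, we have
\begin{equation}\label{eq:trace2}
\tr\bigl(Q(MrI-A(X))\bigr)
=\sum_v(Mr-d_v)Q_{vv}+\sum_{uv\in E(X)}\|Q(e_u-e_v)\|_2^2\ge0 .
\end{equation}
The left side is at most $\eta M$, and every term in the two sums is
nonnegative. So there is a small $\sigma>0$ with
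\[
\sum_{uv\in E(X)}\|y_u-y_v\|_2^2\le\sigma^4M .
\]

\medskip\noindent\textit{Cutting the embedding.}
Divide $\mathbb R^c$ into cubes of side $\sigma/\sqrt M$ by a uniformly shifted
grid. The probability that $y_u$ and $y_v$ lie in different cubes is at most
$\sqrt{cM}\,\|y_u-y_v\|_2/\sigma$. By Cauchy--Schwarz, the expected number of
edges whose ends are separated is at most
\[
\frac{\sqrt{cM}}{\sigma}\cdot n\cdot\sigma^2\sqrt M=\sqrt c\,N\sigma M^2 .
\]
Fix a shift that separates at most this many edges, and delete them. The
resulting graph $X'$ is almost $r$-regular with profile $\Sigma$. Each of its
components is mapped into a single cube.

\medskip\noindent\textit{Counting the components.}
Call a component of $X'$ \emph{dense} if its average degree is at least
$M(r-1/2)$. The other components contain at most $\eta M$ vertices in total,
because each contributes at least $M/2$ times its order to
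$\sum_v(Mr-d_v)$. By (F4), every dense component has an eigenvalue at least
$M(r-1/2)$. The graph $X'$ has exactly $c$ such eigenvalues, so there are at
most $c$ dense components.

Suppose that there are fewer than $c$. Then there is a unit vector
$a\in\mathbb R^c$ such that the numbers $x_v=\langle a,y_v\rangle$ sum to zero
on each dense component. On such a component they differ by at most
$\sigma\sqrt{c/M}$, so $|x_v|\le\sigma\sqrt{c/M}$. Thus
\[
1=\sum_vx_v^2\le n\,\frac{c\sigma^2}{M}+\eta M\cdot\frac{4cN}{M}.
\]
The right side is small, a contradiction.

\medskip\noindent\textit{Dividing the profile.}
Let $X_1,\ldots,X_c$ be the dense components. Each is almost $r$-regular and
has volume at least $r-1/2\ge1/2$. Their union has profile $\Sigma$ and volume
$\approx\vol X$. In a pairing witnessing this profile, every entry of $\Sigma$
is paired with an eigenvalue of some $A(X_j)/M$, because the entries are
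nonzero integers. The $c$ copies of $r$ are paired with the largest eigenvalues
of these $c$ matrices. Let $\Sigma_j$ consist of the entries paired with the
other eigenvalues of $A(X_j)/M$.
\end{proof}

\section{Reduction of 3-Partition to an Eigenvalue Inequality}\label{sec:reduction}

For $x\in\mathbb R^n$ with $n\ge|\Theta|$, define
\[
\Phi(x)=2\langle\xi,x\rangle-Nx_1,
\]
and put $\Phi(G)=\Phi(\lambda(G))$. This is a form of the type \eqref{eq:form}
with $s\le N^2$. Its coefficients are integers that do not depend on $n$. By
\eqref{eq:sphere}, their absolute values sum to at most $3N^2$, and
$\Phi(\frac nN\xi)=dn$.

\begin{lemma}\label{lem:linear}
Let $G$ be a graph of order $n\ge|\Theta|$, and let $M=n/N$. Then
\[
\Phi(G)\le dn-M\,\|\lambda(G)/M-\xi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $x=\lambda(G)/M$. By (F4),
$\|x\|_2^2=2e(G)/M^2\le n\lambda_1(G)/M^2=Nx_1$. Hence
\[
\Phi(G)/M=2\langle\xi,x\rangle-Nx_1
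\le2\langle\xi,x\rangle-\|x\|_2^2=Nd-\|x-\xi\|_2^2 . \qedhere
\]
\end{proof}

Thus $\Phi(G)\le dn$ for all graphs. Although $\Phi$ involves only the extreme
eigenvalues, its slack controls the whole spectrum. We now show that the slack
can be nearly zero only for solvable instances.

\begin{proposition}\label{prop:sound}
There is an absolute constant $C_0\ge1$ with the following property. If the
instance is not solvable, then every graph $G$ of order $n\ge N^{2C_0+1}$
satisfies
\[
\Phi(G)\le\bigl(d-N^{-2C_0-1}\bigr)n .
\]
\end{proposition}

\begin{proof}
Suppose that $G$ violates the inequality. Put $M=n/N$ and $\delta=N^{-C_0}$, so
that $M^{-1/2}\le\delta$. By Lemma~\ref{lem:linear},
$\|\lambda(G)/M-\xi\|_2\le\delta$. So $G$ has volume $N$ and profile $\Theta$.
We apply the lemmas of Section~\ref{sec:trace} in a bounded number of
successive rounds. All constants that arise are therefore absolute, and we take
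$C_0$ larger than each of them, and large enough that all small numbers are
less than $1/10$.

\medskip\noindent\textit{Step 1: $G$ is almost $d$-regular.}
Let $\bar d=\tr A(G)^2/n$ be the average degree. By \eqref{eq:sphere},
$\bar d/M\approx d\approx\lambda_1(G)/M$. Hence
\[
\sum_v(d_v-\bar d)^2=\|A(G)\one\|_2^2-n\bar d^{\,2}
\le n\bigl(\lambda_1(G)^2-\bar d^{\,2}\bigr)\le\eta nM^2,
\]
and the claim follows from Cauchy--Schwarz.

\medskip\noindent\textit{Step 2: the $t$ parts have nearly equal volume.}
Lemma~\ref{lem:split} gives almost $d$-regular graphs $X_1,\ldots,X_t$ with
profiles $\{d\}\cup\Sigma_j$, where the $\Sigma_j$ partition
$\{(-k)^{(t(\ell+2))}\}\cup\Gamma$. By Lemma~\ref{lem:complement},
$\overline{X_j}$ is almost $\rho_j$-regular with profile
$\{\rho_j\}\cup(-\Sigma_j)$, where $0\le\rho_j\approx\vol X_j-d$. In particular
$\vol X_j\ge\ell k$, and
\begin{equation}\label{eq:sum1}
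\sum_{j=1}^t\rho_j\approx N-td=tk .
\end{equation}
So $\rho_j\le2tk$. By \eqref{eq:Gamma}, at most $kR$ entries of $-\Sigma_j$
differ from $k$.

Apply Lemma~\ref{lem:cliques} to $\overline{X_j}$ with $\nu=kR$. Either
$\rho_j\approx0$, or an integer $w$ with $\rho_j-1/2<w\lesssim\rho_j$ occurs in
$-\Sigma_j$ at least
\[
\frac{\ell}{2t}-18tk^2R=k^2\Bigl(\frac{k}{2t}-18tR\Bigr)>kR
\]
times. In the second case $w=k$, so $k\lesssim\rho_j<k+1/2$. Since
$(t-1)(k+1/2)<tk-1$, relation \eqref{eq:sum1} excludes the first case for every
$j$. It then forces $\rho_j\approx k$. Thus
\begin{equation}\label{eq:volume}
\vol X_j\approx d+k=(\ell+3)k+U\qquad(1\le j\le t).
\end{equation}

\medskip\noindent\textit{Step 3: the blocks are recovered.}
Each $\overline{X_j}$ is now almost $k$-regular with profile
$\{k\}\cup(-\Sigma_j)$, and $k$ is the largest entry of this profile. Apply
Lemma~\ref{lem:split} to it, obtaining a family $\mathcal Y_j$ of graphs. Their
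union $\mathcal Y$ has $t+t(\ell+2)=t(\ell+3)$ members.

By Lemma~\ref{lem:complement}, for each $Y\in\mathcal Y$ the graph
$\overline Y$ is almost $\rho_Y$-regular with profile
$\{\rho_Y\}\cup\Gamma_Y$. Here $0\le\rho_Y\approx\vol Y-k$, and the multisets
$\Gamma_Y$ partition $\Gamma$. In particular $\vol Y\ge k-1$, and
\begin{equation}\label{eq:sum2}
\sum_{Y\in\mathcal Y}\rho_Y\approx N-t(\ell+3)k=R .
\end{equation}
So $\rho_Y\le2R$.

Apply Lemma~\ref{lem:cliques} to $\overline Y$ with $\nu=R^2$. Call $Y$
\emph{active} if $\rho_Y\ge1/2$; otherwise $\rho_Y\approx0$. For an active $Y$,
an integer $w_Y$ with $\rho_Y-1/2<w_Y\lesssim\rho_Y$ occurs in $\Gamma_Y$ at
least
\begin{equation}\label{eq:mult}
\frac{k-1}{\rho_Y}-18R^3\ge\frac{k}{\rho_Y}-20R^3
\end{equation}
times. This is at least $50R^4-20R^3>R^2$. By \eqref{eq:Gamma}, $w_Y$ is one of
the numbers $u_i$.

Suppose that a value $u$ occurs exactly $f$ times among $u_1,\ldots,u_{3t}$.
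Then it occurs at most $fk/u$ times in $\Gamma$. If $f+1$ active graphs had
$w_Y=u$, then \eqref{eq:mult} would give
\[
(f+1)\Bigl(\frac{k}{u+1/2}-20R^3\Bigr)\le\frac{fk}{u},
\]
that is,
\[
\frac{k(u-f/2)}{u(u+1/2)}\le20(f+1)R^3 .
\]
Since $f\le3t<u\le R$, the left side is at least $k/(2u+1)\ge k/(3R)>20R^4$,
and the right side is at most $20R^4$. This is impossible.

Hence there is an injection $Y\mapsto i(Y)$ from the active graphs to
$\{1,\ldots,3t\}$ with $w_Y=u_{i(Y)}$. If it missed an index $i$, we would have
\[
\sum_Y\rho_Y\lesssim R-u_i+\frac{3t}{2}<R-1,
\]
contrary to \eqref{eq:sum2}. So it is a bijection. As
$u_{i(Y)}\lesssim\rho_Y$ for every active $Y$, relation \eqref{eq:sum2} now
gives $\rho_Y\approx u_{i(Y)}$.

\medskip\noindent\textit{Step 4: the partition.}
Let $S_j=\{i(Y):Y\in\mathcal Y_j\text{ is active}\}$. These sets partition
$\{1,\ldots,3t\}$. By \eqref{eq:volume},
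\[
(\ell+3)k+U\approx\sum_{Y\in\mathcal Y_j}\vol Y
\approx|\mathcal Y_j|\,k+\sum_{i\in S_j}u_i .
\]
The two ends are integers, so they are equal. Both $U$ and
$\sum_{i\in S_j}u_i$ lie between $0$ and $R<k$. Reducing modulo $k$ gives
$\sum_{i\in S_j}u_i=U$ for every $j$. By \eqref{eq:triples}, the instance is
solvable.
\end{proof}

\section{Approximability of Spectral Reconstruction}\label{sec:main}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
\leavevmode

\medskip\noindent\textbf{(I) Lower bounds.}
Let $(T,p)$ be $(A,p)$ with $1\le p\le\infty$, or $(L,2)$, or $(L^+,2)$. For
every fixed $0<\varepsilon<1$ it is NP-hard to distinguish, for a nonincreasing
list $\mu$ of $n$ integers, between the following two cases:
\begin{enumerate}
\item[(i)] $\mu=\lambda^T(G)$ for some regular graph $G$;
\item[(ii)] $\dist_p^T(\mu)>n^{1-\varepsilon}$.
\end{enumerate}
Under ETH, there is an absolute constant $C$ such that no polynomial-time
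algorithm distinguishes (i) from $\dist_p^T(\mu)>n/(\log n)^C$.

\medskip\noindent\textbf{(II) Upper bounds.}
Given a nonincreasing rational list $\mu$ of length $n\ge2$ and
$T\in\{A,L,L^+\}$, one can find in polynomial time a graph $G$ with
\[
\|\lambda^T(G)-\mu\|_2\le\dist_2^T(\mu)+3n .
\]
For fixed rational $p>2$, and for $p=\infty$, one can find in polynomial time a
graph $G$ with
\[
\|\lambda(G)-\mu\|_p\le\dist_p^A(\mu)+O\bigl(n(\log n)^{-(1-2/p)/24}\bigr).
\]

\medskip\noindent\textbf{(III) Linear forms.}
Given a form $\Phi$ as in \eqref{eq:form} with integer coefficients and an
integer $a$, all written in unary, it is NP-hard to distinguish $c(\Phi)=a$
from $c(\Phi)\le a-1$.
\end{theorem}

Part (I) also rules out constructing an approximate realization of a list that
is promised to be realizable. Given an algorithm with error
$n^{1-\varepsilon}$ on such lists, run it for its allotted time and compute the
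spectrum of its output numerically. This distinguishes (i) from
$\dist_p^T(\mu)>n^{1-\varepsilon/2}$ for all large $n$.

\subsection{Proof of the lower bounds}

Let $\mu=\mu(h)$ be the list of Section~\ref{sec:blocks}, of length
$n=hN+t\ell$. Let $\mu^A=\mu$, let $\mu^{L^+}=r_0\one+\mu$, and let $\mu^L$ be
$r_0\one-\mu$ in nonincreasing order. If the instance is solvable, then by
Proposition~\ref{prop:target}(c) these are the three spectra of one regular
graph.

We claim that there is an absolute constant $C_1$ such that, if the instance is
not solvable and $h\ge N^{C_1}$, then
\begin{equation}\label{eq:gap}
\dist_p^T(\mu^T)\ge nN^{-C_1}
\end{equation}
for all pairs $(T,p)$ in (I). Put $c_0=2C_0+1$, and let $G$ be any graph of
order $n\ge6N^{c_0+3}$.

\medskip\noindent\textit{Adjacency spectrum.}
Proposition~\ref{prop:target}(b) gives
\begin{equation}\label{eq:Phimu}
\Phi(\mu)\ge dn-3N^3 .
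\end{equation}
Combining this with Proposition~\ref{prop:sound}, we get
\[
3N^2\|\lambda(G)-\mu\|_\infty\ge\Phi(\mu)-\Phi(G)\ge nN^{-c_0}-3N^3
\ge\tfrac12nN^{-c_0}.
\]
Thus, for every $p$,
\begin{equation}\label{eq:adjgap}
\|\lambda(G)-\mu\|_p\ge\|\lambda(G)-\mu\|_\infty\ge\tfrac16nN^{-c_0-2}.
\end{equation}

\medskip\noindent\textit{Laplacian and signless Laplacian spectra.}
Let $T\in\{L,L^+\}$ and $\zeta=\|\lambda^T(G)-\mu^T\|_2$. We may assume that
$\zeta\le n$. By Proposition~\ref{prop:target}(a),
\[
\|T(G)-r_0I\|_F\le\sqrt{nr_0}+\zeta,\qquad
2e(G)=\tr T(G)\ge nr_0-\zeta\sqrt n .
\]
Since $r_0\le n$, it follows that
\[
\|D(G)-r_0I\|_F^2=\|T(G)-r_0I\|_F^2-2e(G)
\le2\zeta n+\zeta^2+\zeta\sqrt n\le4\zeta n .
\]
So $A(G)$ is within Frobenius distance $2\sqrt{\zeta n}$ of $r_0I-L(G)$ and of
$L^+(G)-r_0I$. By (F1),
\[
\|\lambda(G)-\mu\|_2\le\zeta+2\sqrt{\zeta n}\le3\sqrt{\zeta n}.
\]
Now \eqref{eq:adjgap} gives $\zeta\ge nN^{-2c_0-4}/324$. This proves
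\eqref{eq:gap}.

\medskip\noindent\textit{Proof of (I).}
Take $h=N^{\lceil2C_1/\varepsilon\rceil}$. Then $n$ is polynomial in the size
of the instance, and $nN^{-C_1}>n^{1-\varepsilon}$. This gives the NP-hardness.

For the second statement, reduce a \textsc{3-Sat} formula with $v$ variables to
unary \textsc{3-Partition}. Then $N\le v^{C_2}$ for an absolute constant $C_2$.
Take $h=2^{\lceil\sqrt v\rceil}$. For large $v$ we have $h\ge N^{C_1}$,
$n=2^{O(\sqrt v)}$ and $\log_2n\ge\sqrt v$. If $C>2C_1C_2$, then
$nN^{-C_1}>n/(\log n)^C$ for large $v$. A polynomial-time algorithm for this
gap would decide the formula in time $2^{O(\sqrt v)}$, contrary to ETH.

\medskip\noindent\textit{Proof of (III).}
Let $\Phi$ be the form of Section~\ref{sec:reduction}, and take $C_0$ to be an
integer. If the instance is solvable, then Lemma~\ref{lem:linear},
Proposition~\ref{prop:target}(c) and \eqref{eq:Phimu}, with $h\to\infty$, give
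$c(\Phi)=d$. Otherwise $c(\Phi)\le d-N^{-c_0}$ by
Proposition~\ref{prop:sound}. Multiply $\Phi$ and $d$ by $N^{c_0}$. All numbers
remain polynomially bounded. \qed

\subsection{Proof of the upper bounds}

Let $G^*$ be a graph attaining the relevant minimum $\dist_p^T(\mu)$.

\medskip\noindent\textit{The Euclidean norm.}
For $T=A$ the edgeless graph suffices, since $\|\lambda(G^*)\|_2\le n$.

Let $T\in\{L,L^+\}$. By (F1), the sorted degree sequence of any graph $G$ is
within $\|A(G)\|_F\le n$ of $\lambda^T(G)$. Let $B$ be the vertex--edge
incidence matrix of $K_n$. Minimize $\|Bx-\mu\|_2^2$ over $0\le x\le\one$. This
is a convex quadratic program, so it can be solved in polynomial
time~\cite{KTK}. Comparison with $G^*$ shows that the minimizer satisfies
\[
\|Bx-\mu\|_2\le\dist_2^T(\mu)+n .
\]
Include each pair $e$ as an edge independently with probability $x_e$. The
expected squared distance between the degree vector and $Bx$ is
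$2\sum_ex_e(1-x_e)\le n^2/4$. The method of conditional expectations finds a
graph $G$ whose degree vector is within $n/2$ of $Bx$. Sorting the degrees does
not increase their distance from $\mu$. Hence
$\|\lambda^T(G)-\mu\|_2\le\dist_2^T(\mu)+5n/2$.

\medskip\noindent\textit{The norms $p>2$.}
It is known that a random principal submatrix approximates all eigenvalues of a
bounded symmetric matrix; see Bhattacharjee et al.~\cite{BDDMR}. We include a
short proof of the form we need.

\begin{lemma}\label{lem:sample}
For every graph $G$ of order $n$ and every $1\le q\le n$ there is a graph $F$
of order $q$ such that $\lambda(F)/q$, padded with $n-q$ zeros and sorted, is
within $O(q^{-1/12})$ of $\lambda(G)/n$ in $\ell_\infty$.
\end{lemma}

\begin{proof}
Put $\tau=q^{-1/6}$. Write $A(G)=\Psi\Lambda\Psi^T+A'$, where the diagonal
matrix $\Lambda$ lists the eigenvalues of absolute value at least $\tau n$, and
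the columns of $\Psi$ are corresponding orthonormal eigenvectors. Then
$\|A'\|\le\tau n$. The row $\psi_v$ of $\Psi$ satisfies
$\|\psi_v\Lambda\|_2\le\sqrt n$, so $\|\psi_v\|_2\le1/(\tau\sqrt n)$. Hence the
entries of $A'$ have absolute value at most $1+1/\tau\le2/\tau$.

Choose vertices $v_1,\ldots,v_q$ uniformly and independently, and join $i$ and
$j$ in $F$ when $v_iv_j\in E(G)$. Then
\[
A(F)/q=S(\Lambda/n)S^T+E,
\]
where $S$ has rows $\sqrt{n/q}\,\psi_{v_i}$ and $E_{ij}=A'_{v_iv_j}/q$. The
matrix $S^TS$ is a sum of $q$ independent terms and has mean $I$. Thus
\[
\mathbb E\|S^TS-I\|_F^2\le\frac1{q\tau^4}=\tau^2 .
\]
At most $6q^3$ of the index quadruples in $\tr E^4$ contain a repetition, so
\[
\mathbb E\tr E^4\le\tr(A'/n)^4+\frac6q\Bigl(\frac2\tau\Bigr)^4\le97\tau^2 .
\]
Hence some choice has $\|S^TS-I\|=O(\tau)$ and $\|E\|=O(\sqrt\tau)$.

The nonzero eigenvalues of $S(\Lambda/n)S^T$ are those of $P(\Lambda/n)P$, where
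$P=(S^TS)^{1/2}$, and $\|P(\Lambda/n)P-\Lambda/n\|=O(\tau)$. Pad all these
matrices with zeros to order $n$ and apply (F1).
\end{proof}

Take $q=\lfloor\sqrt{\log_2n}\rfloor$. There are at most $n$ labelled graphs
$F$ of order $q$. For each of them, replace every vertex by an independent set
of size $\lfloor n/q\rfloor$, and add isolated vertices to reach order $n$. The
resulting graph has the eigenvalues $\lfloor n/q\rfloor\lambda_i(F)$ together
with zeros. By Lemma~\ref{lem:sample}, one of these graphs $G$ satisfies
\[
\|\lambda(G)-\lambda(G^*)\|_\infty=O\bigl(n(\log n)^{-1/24}\bigr).
\]
Since $\|\lambda(G)-\lambda(G^*)\|_2\le2n$, the inequality
$\|x\|_p\le\|x\|_2^{2/p}\|x\|_\infty^{1-2/p}$ gives
\[
\|\lambda(G)-\lambda(G^*)\|_p=O\bigl(n(\log n)^{-(1-2/p)/24}\bigr).
\]
Compute the distance from $\mu$ of each candidate to within $1$, and return the
best. This completes the proof of Theorem~\ref{thm:main}. \qed

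\begin{remark}
Theorem~\ref{thm:main} determines the exponent of $n$ for the adjacency
spectrum when $p\ge2$, and for the two Laplacian spectra when $p=2$. We have
not determined it in the remaining cases. For example, for the Laplacian
spectrum in $\ell_\infty$, part (I) gives hardness only up to error
$n^{1/2-\varepsilon}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Perturbed identity matrices have high rank: proof and
applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{BDDMR} R. Bhattacharjee, G. Dexter, P. Drineas, C. Musco and A. Ray,
Sublinear time eigenvalue approximation via random sampling,
\emph{Algorithmica} 86 (2024).

\bibitem{BC} A. Borobia and R. Canogar, The real nonnegative inverse eigenvalue
problem is NP-hard, \emph{Linear Algebra Appl.} 522 (2017), 127--139.

\bibitem{BRTU} J. Breen, A. W. N. Riasanovsky, M. Tait and J. Urschel, Maximum
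spread of graphs and bipartite graphs, \emph{Commun. Amer. Math. Soc.} 2
(2022), 417--480.

\bibitem{CCYZ} D. Cai, Z. Chen, J. Yang and X.-D. Zhang, The equality cases for
the Grone--Merris--Bai theorem, arXiv:2607.23583.

\bibitem{CDMD} P. \'Cirkovi\'c, P. Djordjevi\'c, M. Mili\'cevi\'c and
T. Davidovi\'c, Metaheuristic approach to spectral reconstruction of graphs, in
\emph{Mathematical Optimization Theory and Operations Research (MOTOR 2022)},
Springer, 2022.

\bibitem{CD} F. Comellas and J. Diaz-Lopez, Spectral reconstruction of complex
networks, \emph{Physica A} 387 (2008), 6436--6442.

\bibitem{Cvetkovic} D. Cvetkovi\'c, Spectral recognition of graphs,
\emph{Yugosl. J. Oper. Res.} 22 (2012), 145--161.

\bibitem{EH} O. Etesami and W. H. Haemers, On NP-hard graph properties
characterized by the spectrum, \emph{Discrete Appl. Math.} 285 (2020),
526--529.

\bibitem{FWD} A. Forrow, F. G. Woodhouse and J. Dunkel, Functional control of
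network dynamics using designed Laplacian spectra, arXiv:1801.01573.

\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and
Intractability}, Freeman, 1979.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press, 2013.

\bibitem{IP} R. Impagliazzo and R. Paturi, On the complexity of $k$-SAT,
\emph{J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{IM} M. Ipsen and A. S. Mikhailov, Evolutionary reconstruction of
networks, \emph{Phys. Rev. E} 66 (2002), 046109.

\bibitem{Johnston} N. Johnston, The Laplacian $S_{n,n}$ conjecture is true,
arXiv:2609.26895.

\bibitem{KT} P. K. Kothari and S. Tudose, On Brouwer's Laplacian conjecture,
arXiv:2606.12197.

\bibitem{KTK} M. K. Kozlov, S. P. Tarasov and L. G. Khachiyan, The polynomial
solvability of convex quadratic programming, \emph{USSR Comput. Math. Math.
Phys.} 20 (1980), 223--228.

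\bibitem{LOT} J. R. Lee, S. Oveis Gharan and L. Trevisan, Multiway spectral
partitioning and higher-order Cheeger inequalities, \emph{J. ACM} 61 (2014),
Article 37.

\bibitem{Mohar} B. Mohar, On the sum of $k$ largest eigenvalues of graphs and
symmetric matrices, \emph{J. Combin. Theory Ser. B} 99 (2009), 306--313.

\bibitem{Nikiforov} V. Nikiforov, Linear combinations of graph eigenvalues,
\emph{Electron. J. Linear Algebra} 15 (2006), 329--336.

\bibitem{RN} H. Richter and F. Neumann, Evolutionary algorithms for generating
graphs matching desired Laplacian spectra, arXiv:2603.28151.

\end{thebibliography}

\end{document}
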